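\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Jord}{Jord}

\title[Special identities and the free Jordan ring]{Special identities and the additive group of a free Jordan ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\Jord_K(X)$ be the free Jordan algebra on a countable set $X$ over a field $K$ of characteristic not $2$. An s-identity is an element of $\Jord_K(X)$ that vanishes on all special Jordan algebras. Non-zero s-identities have been known to exist since 1959, and it is an old question whether finitely many of them imply all the others. We show that in characteristic $3$ the answer is negative: for each $m \ge 1$ there is an s-identity in $6m+1$ variables that does not follow from the s-identities in fewer variables. These identities come from elements of additive order $3$ in the free Jordan algebra over $\mathbb Z[1/2]$. In particular, the free Jordan ring on seven generators has additive torsion.
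\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi = \mathbb Z[1/2]$ and let $K$ be either $\Phi$ or a field of characteristic not $2$. A \textit{Jordan algebra} over $K$ is a commutative $K$-algebra that satisfies $(x^2y)x = x^2(yx)$. Jordan algebras over $\Phi$ will be called \textit{Jordan rings}. Our algebras are unital. Let $X = \{x_1,x_2,\dots\}$ and $X_r = \{x_1,\dots,x_r\}$, and write $\Jord_K(X)$ and $K\langle X\rangle$ for the free Jordan algebra and the free associative algebra on $X$. Since $2$ is invertible, the Jordan identity implies its linearizations, so $\Jord_K(X) = K \otimes_\Phi \Jord_\Phi(X)$.

An associative algebra $A$ becomes a Jordan algebra $A^{(+)}$ under the product $a \circ b = \frac12(ab+ba)$. The subalgebras of the algebras $A^{(+)}$ are called \textit{special}. The elements of the kernel of the natural homomorphism $\Jord_K(X) \to K\langle X\rangle^{(+)}$ are called \textit{special identities}, or \textit{s-identities}. An identity \textit{follows} from a set of identities if it lies in the $T$-ideal generated by this set, that is, in the least ideal that contains the set and is stable under all endomorphisms of $\Jord_K(X)$.

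By a theorem of Shirshov there are no non-zero s-identities in two variables (see \cite{Jacobson68, ZSSS82}). Albert and Paige \cite{AP59} showed that they exist in three variables, and Glennie \cite{Glennie66} found one of degree $8$. It has since been an open problem to describe all s-identities and, in particular, to decide whether they follow from finitely many; see \cite{KS95, McCrimmon04} for background. Sverchkov \cite{Sverchkov11} proved that in characteristic $0$ the s-identities in three variables follow from Glennie's identity. Earlier he had shown that the class of special Jordan algebras has no finite basis of \textit{quasi-identities} \cite{Sverchkov83}. This does not decide the problem, because that class is not closed under homomorphic images. Recent results on free Jordan algebras of characteristic $0$ can be found in \cite{DH25, KM21}.

In this note we solve the finite basis problem for s-identities in characteristic $3$.

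\begin{theorem}\label{main}
Let $K$ be a field of characteristic $3$ and let $m \ge 1$. There is an s-identity in $\Jord_K(X_{6m+1})$ that does not follow from the set of all s-identities in at most $6m$ variables.
\end{theorem}

A finite set of identities involves only finitely many variables, so we obtain

\begin{corollary}\label{nfb}
Over a field of characteristic $3$ the s-identities have no finite basis. In particular, they do not all follow from Glennie's identity.
\end{corollary}

The ring $\Phi\langle X\rangle$ is torsion-free. Hence every torsion element of the additive group of $\Jord_\Phi(X)$ is an s-identity, over $\Phi$ and over every field $K$. Pchelintsev \cite{Pchelintsev91} found torsion in the free alternative ring, but as far as we know it has not been decided whether $\Jord_\Phi(X)$ has any. The identities of Theorem \ref{main} are in fact torsion elements, and they can be chosen to be independent.

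\begin{theorem}\label{torsion}
There are elements $f_m \in \Jord_\Phi(X_{6m+1})$ $(m \ge 1)$ of additive order $3$ with the following property. Over a field of characteristic $3$, the identity $f_m$ does not follow from the identities $f_l$ $(l \ne m)$ together with all s-identities in at most $6m$ variables.
\end{theorem}

The homogeneous components of $\Jord_\Phi(X_r)$ are finitely generated $\Phi$-modules. Also, each $f_m$ vanishes on the split Albert algebra over $K$, because this algebra is obtained by extension of scalars from a torsion-free Jordan ring. Therefore Theorem \ref{torsion} gives

\begin{corollary}\label{consequences}
\begin{enumerate}[\rm (i)]
\item If $r \ge 7$ then some homogeneous component of the free Jordan algebra of rank $r$ has greater dimension in characteristic $3$ than in characteristic $0$.
\item The torsion ideal of $\Jord_\Phi(X)$ is not finitely generated as a $T$-ideal.
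\item Over a field of characteristic $3$ there are at least $2^{\aleph_0}$ varieties of Jordan algebras that contain all special algebras and the split Albert algebra. The least such variety is not finitely based.
\end{enumerate}
\end{corollary}

The finite basis problem can also be posed for Jordan triple systems and Jordan pairs \cite{Loos75}. The special ones are the subspaces, respectively the pairs of subspaces, of associative algebras that are closed under the product $xyx$.

\begin{proposition}\label{triples}
Over a field of characteristic $3$, neither the identities of special Jordan triple systems nor those of special Jordan pairs have a finite basis.
\end{proposition}

\begin{proof}
By Theorem \ref{main}, for each $m$ there is a Jordan algebra $J$ that satisfies all s-identities in at most $6m$ variables but fails some s-identity $f$. With the product $2x(xy) - x^2y$, the space $J$ is a Jordan triple system and $(J,J)$ is a Jordan pair. They satisfy all identities of special triple systems, respectively special pairs, in at most $6m$ variables, since such identities become s-identities when expressed through the algebra product.

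Let $\{a,y,b\}$ be the linearization of the above product in $x$. Write $f$, which has no constant term, without using $1$, and replace each product $ab$ by $\frac12\{a,y,b\}$, where $y$ is a new variable. The new identity holds in special triple systems and pairs because $(a,b) \mapsto ayb$ is an associative product. It fails in $J$ and in $(J,J)$ because for $y=1$ it is $f$.
\end{proof}

\begin{remark}
{\rm
The results remain true for non-unital algebras, where an identity has fewer consequences. Our argument does not decide the finite basis problem in characteristic $0$ or $p>3$. The elements $f_m$ are obtained from explicit elements by an application of the Artin--Rees lemma, and we do not estimate their degrees.
}
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec_main}

Let $L_a$ denote the operator of multiplication by $a$. We use the standard identities of Jordan algebras (see \cite[Chapter I]{Jacobson68} or \cite[Chapter 3]{ZSSS82})
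\begin{gather}
[L_{ab},L_c] + [L_{bc},L_a] + [L_{ca},L_b] = 0, \label{cyclic}\\
L_aL_bL_c + L_cL_bL_a + L_{(ac)b} = L_{ab}L_c + L_{bc}L_a + L_{ca}L_b . \label{triple}
\end{gather}
Recall also that each element $a$ generates an associative subalgebra and that the operators $L_{a^i}$ commute with each other. The next lemma collects familiar facts.

\begin{lemma}\label{reflection}
Let $v$ be an element of a Jordan ring such that $v^2=1$. Then $\sigma_v = 2L_v^2-1$ is an automorphism and $\sigma_v^2=1$. We have $\sigma_v a = -a$ if and only if $va=0$. If $\sigma_v a = a$ then $[L_v,L_a]=0$.
\end{lemma}

\begin{proof}
By (\ref{triple}), $L_v^3 = L_v$. The eigenspaces of $L_v$ for $1$, $0$, $-1$ are the Peirce spaces of the idempotent $\frac12(1+v)$ for $1$, $\frac12$, $0$, and $\sigma_v$ acts on them as $1$, $-1$, $1$. With the Peirce multiplication rules \cite[Chapter III]{Jacobson68}, this gives all assertions but the last. By (\ref{cyclic}), $[L_{vb},L_v]=0$ for every $b$. If $\sigma_v a = a$ then $a = v(va)$, so $[L_a,L_v]=0$.
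\end{proof}

Let $Y = \{y_1,y_2,\dots\}$. For $n \ge 0$, let $F_n(Y)$ be the Jordan ring generated by $v_1,\dots,v_n$ and $Y$ subject to the relations
\begin{equation}\label{clifford}
v_i^2 = 1, \qquad v_iv_k = 0 \quad (i \ne k).
\end{equation}
Whenever elements $v_i$ satisfy (\ref{clifford}), we write $\sigma_i = \sigma_{v_i}$. For $i \ne k$ we have $\sigma_iv_k = -v_k$, so $\sigma_iL_{v_k}\sigma_i = -L_{v_k}$. Hence $\sigma_1,\dots,\sigma_n$ commute.

For $i \ne k$ put $\tau_{ik} = L_u^2-1$, where $u = v_i - v_k$. Since $u^2=2$, after adjoining $\sqrt 2$ to $\Phi$ we have $\tau_{ik} = \sigma_{u/\sqrt2}$. So $\tau_{ik}$ is an automorphism of $F_n(Y)$ and $\tau_{ik}^2=1$. If $\pi$ is the transposition $(i\,k)$ then $\tau_{ik}v_l = -v_{\pi(l)}$ for all $l$, and therefore
\[
\tau_{ik}\,\tau_{i'k'}\,\tau_{ik} = \tau_{\pi(i')\pi(k')}.
\]
These relations imply the Coxeter relations. Thus the symmetric group $S_n$ acts on $F_n(Y)$ by automorphisms, with $(i\,k)$ acting as $\tau_{ik}$. An even permutation $\pi$ sends $v_l$ to $v_{\pi(l)}$.

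Now fix $m \ge 1$ and put
\[
q = 2m, \qquad n = 3q+1 = 6m+1 .
\]
Let $\rho$ be the automorphism of $F_n(Y)$ given by the product of the $3$-cycles $(i,\ i+q,\ i+2q)$, $1 \le i \le q$. Then $\rho^3=1$ and $\rho v_n = v_n$. Define
\[
a = \prod_{i=1}^{q} \frac{1+\sigma_i}{2} \prod_{i=q+1}^{n} \frac{1-\sigma_i}{2}\; y_1, \qquad b = \rho a, \qquad c = \rho^2 a,
\]
and let
\[
h_m = \big((ab)v_n\big)c .
\]

\begin{lemma}\label{order3}
$3h_m = 0$.
\end{lemma}

\begin{proof}
The automorphism $\sigma_n$ changes the sign of each of $a,b,c$, so $v_na = v_nb = v_nc = 0$. Applying (\ref{cyclic}) to $v_n$, we get
\[
h_m + \rho h_m + \rho^2 h_m = ((ab)v_n)c + ((bc)v_n)a + ((ca)v_n)b = 0 .
\]
Let $i \le 3q$. Then $\sigma_i$ fixes one of $a,b,c$, changes the signs of the other two, and changes the sign of $v_n$. Hence $\sigma_ih_m = -h_m$, that is, $v_ih_m=0$. It follows that $\tau_{ik}h_m = -h_m$ for all distinct $i,k \le 3q$. Since $\rho$ is a product of an even number of such $\tau_{ik}$, we have $\rho h_m = h_m$. So the three terms of the sum above are equal.
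\end{proof}

We shall see that $h_m \ne 0$ by reading signs modulo $3$. The same two steps, with the Jacobi identity in place of (\ref{cyclic}), were used by Krasilnikov \cite{Krasilnikov13} to exhibit $3$-torsion in a universal Lie nilpotent associative ring. In our case the torsion has to be carried from $F_n(Y)$ to the free Jordan ring. This is done by the following proposition, in which $n$ is arbitrary.

\begin{proposition}\label{lifting}
Let $n \ge 0$ and let $\varphi : \Jord_\Phi(X_n \cup Y) \to F_n(Y)$ be the epimorphism that sends $x_i$ to $v_i$ and fixes $Y$. If $h \in F_n(Y)$ and $3h=0$ then $h = \varphi(f)$ for some $f$ such that $3f=0$.
\end{proposition}

Next we define the algebras in which our identities fail. Again let $q=2m$ and $n=3q+1$. Let $K$ be a field of characteristic $3$. Let $V$ be a $K$-vector space with a symmetric bilinear form and an orthonormal basis $e_1,\dots,e_n$, and let $\Lambda = \bigoplus_i \Lambda^i$ be its exterior algebra. For $v \in V$, let $\partial_v$ be the contraction with $v$, that is, the antiderivation of $\Lambda$ such that $\partial_v v' = (v,v')$ for $v' \in V$. Put
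\[
\begin{array}{llll}
J_0' = \Lambda^0 = K, & J_1' = \Lambda^{q-1}, & J_2' = \Lambda^{2q}, & J_3' = \Lambda^{3q+1}, \\[2pt]
J_0'' = \Lambda^1 = V, & J_1'' = \Lambda^{q}, & J_2'' = \Lambda^{2q+1}, & J_3'' = \Lambda^{3q+2} = 0 .
\end{array}
\]
Let $J_d = J_d' \oplus J_d''$, and let $J(m)$ be the external direct sum $J_0 \oplus J_1 \oplus J_2 \oplus J_3$. We give $J(m)$ the commutative multiplication in which $1 \in J_0'$ is the unit,
\begin{align*}
v\alpha &= v \wedge \alpha \in J_d'' && (v \in J_0'',\ \alpha \in J_d',\ 0 \le d \le 3),\\
v\alpha &= \partial_v \alpha \in J_d' && (v \in J_0'',\ \alpha \in J_d'',\ 0 \le d \le 3),\\
\alpha\beta &= \alpha \wedge \beta \in J_{d+1}' && (\alpha \in J_d'',\ \beta \in J_1'',\ d=1,2),
\end{align*}
and all remaining products of the summands are zero. Then $J_dJ_e \subseteq J_{d+e}$, where $J_d=0$ for $d>3$. The smallest of these algebras, $J(1)$, has dimension $93$.

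The table is modelled on the even part of the Kantor double of a Poisson superalgebra (see \cite{KingMcC92}). The components $J_1$, $J_2$, $J_3$ correspond to $\ell$, $[\ell,\ell]$, $[[\ell,\ell],\ell]$ for an odd element $\ell$. In characteristic $3$ the Jacobi identity does not force the last of these to vanish.

\begin{proposition}\label{local}
$J(m)$ is a Jordan algebra, and it satisfies all s-identities in at most $6m$ variables.
\end{proposition}

We postpone the proofs of Propositions \ref{lifting} and \ref{local} to Sections \ref{sec_aux}--\ref{sec_local} and first deduce the theorem. Put
\[
\alpha_0 = e_1 \wedge \dots \wedge e_q \in J_1'', \qquad \nu = e_1 \wedge \dots \wedge e_n \in J_3 .
\]

\begin{lemma}\label{nonzero}
The homomorphism $F_n(Y) \to J(m)$ given by $v_i \mapsto e_i \in J_0''$, $y_1 \mapsto \alpha_0$ and $y_k \mapsto 0$ $(k>1)$ sends $h_m$ to $\nu$.
\end{lemma}

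\begin{proof}
For $u \in V$ and $\alpha \in J_1''$ we have $u(u\alpha) = u \wedge \partial_u\alpha$. Hence $\sigma_{e_i}\alpha_0 = \alpha_0$ for $i \le q$ and $\sigma_{e_i}\alpha_0 = -\alpha_0$ for $i>q$, so $a$ is sent to $\alpha_0$.

If $u = e_i-e_k$ then $\alpha \mapsto \alpha - u \wedge \partial_u \alpha$ is the automorphism of $\Lambda$ that interchanges $e_i$ and $e_k$ and fixes the other $e_l$. On $J_1''$ the operator $L_u^2-1$ is the negative of this automorphism. Since $\rho$ is a product of an even number of the $\tau_{ik}$, the elements $b$ and $c$ are sent to the elements $e_{q+1} \wedge \dots \wedge e_{2q}$ and $e_{2q+1} \wedge \dots \wedge e_{3q}$ of $J_1''$. By the multiplication table, the image of $h_m$ is $e_n \wedge e_1 \wedge \dots \wedge e_{3q} = \nu$.
\end{proof}

By Lemma \ref{order3} and Proposition \ref{lifting}, $h_m = \varphi(f)$ for some $f$ with $3f=0$. After setting $y_k=0$ for $k>1$, we may assume that $f = f(x_1,\dots,x_n,y_1)$. Put
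\[
g_m = f\big(x_1 - x_2(x_2x_1),\, x_2, \dots, x_n,\, x_2(x_2x_1)\big) \in \Jord_\Phi(X_{6m+1}).
\]
Since $q \ge 2$, we have $e_2(e_2(e_1+\alpha_0)) = \alpha_0$ in $J(m)$. Thus, by Lemma \ref{nonzero},
\begin{equation}\label{gm}
3g_m = 0, \qquad g_m(e_1+\alpha_0,e_2,\dots,e_n) = f(e_1,\dots,e_n,\alpha_0) = \nu \ne 0 .
\end{equation}
Being a torsion element, $g_m$ is an s-identity over $K$. It fails in $J(m)$, while by Proposition \ref{local} every s-identity in at most $6m$ variables holds there. So Theorem \ref{main} follows from Propositions \ref{lifting} and \ref{local}.

\section{Auxiliary results}\label{sec_aux}

We shall prove Proposition \ref{lifting} by imposing the relations (\ref{clifford}) on one generator at a time. Here we show that each step is controlled by finitely generated modules over commutative rings.

In this section and the next, $n \ge 0$ is arbitrary. Let $G$ be the Jordan ring generated by $v_1,\dots,v_n$, $z$ and $Y$ subject to (\ref{clifford}) and to
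\[
v_iz = 0 \qquad (1 \le i \le n).
\]
Put $s = z^2-1$ and let $I_N$ be the ideal of $G$ generated by $s^N$ $(N \ge 1)$. Then $G/I_1 = F_{n+1}(Y)$, with $v_{n+1} = z+I_1$. Let $B$ be the subalgebra of $G$ generated by $v_1,\dots,v_n,z$. The relations do not involve $Y$. So $G$ and the ideals $I_N$ are graded by multidegree in $Y$, and every map $Y \to G$ extends to an endomorphism of $G$ that fixes $B$.

Let $\mathcal U$ be the associative $\Phi$-algebra of operators on $G$ generated by all $L_b$, $b \in B$. Let $C = \Phi[\xi,\eta]$ be the polynomial ring graded by $\deg \xi = 1$, $\deg \eta = 2$. It acts on $G$ by $\xi \mapsto L_s$, $\eta \mapsto L_{s^2}$. We write $C_d$ for its component of degree $d$ and $C_{\ge d}$ for the sum of the components of degree at least $d$, and similarly for other graded rings.

\begin{lemma}\label{operators}
\begin{enumerate}[\rm (i)]
\item Each $L_{s^N}$ is central in $\mathcal U$. In particular, $\mathcal U$ is a $C$-algebra and $s^NB$ is an ideal of $B$.
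\item $L_{s^Nb} \in C_{N-1}L_{sb} + C_NL_b$ for all $b \in B$ and $N \ge 1$.
\item $\mathcal U$ is a finitely generated $C$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (\ref{triple}) and induction on the length of a monomial, $\mathcal U$ is generated by the multiplications by monomials of length at most $2$ in $v_1,\dots,v_n,z$. Hence it is generated by the $L_{v_i}$, $L_z$ and $L_s$. The operator $L_{s^N}$ commutes with the last two because $s^N$ is a polynomial in $z$. Since $\sigma_iz=-z$, we have $\sigma_is^N = s^N$. By Lemma \ref{reflection}, $L_{s^N}$ commutes with $L_{v_i}$ as well.

(ii) By (i), $s^i(s^kb) = L_{s^i}L_bs^k = s^{i+k}b$. Setting $a=c=s$ in (\ref{triple}) and using (i), we get
\[
L_{s^2b} = 2\xi L_{sb} + (\eta - 2\xi^2)L_b \qquad (b \in B).
\]
Replacing $b$ by $s^{N-2}b$, we obtain (ii) by induction on $N$.

(iii) By (i), the elements $s^Nb$ with $N \ge 0$ and $b \in \{1,v_1,\dots,v_n,z\}$ span a subalgebra, so they span $B$. Let $\mathcal L$ be the finite set of the operators $L_b$ and $L_{sb}$ for these $b$. By (ii), every $L_b$ $(b \in B)$ lies in the $C$-span of $\mathcal L$. Hence $\mathcal U$ is spanned over $C$ by the words in $\mathcal L$.

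By (\ref{triple}), modulo the $C$-span of shorter words, a word changes sign when its letters in positions $i$ and $i+2$ are interchanged. A word of length greater than $2|\mathcal L|$ has two equal letters in odd positions. As $\frac12 \in \Phi$, such a word lies in the $C$-span of shorter words.
\end{proof}

\begin{lemma}\label{product}
Let $u,w \in G$ and $\gamma \in C_d$. Then $\gamma(uw)$ is a $\Phi$-linear combination of elements
\begin{equation}\label{pushed}
\xi^{\varepsilon}\big((\gamma'u)(\gamma''w)\big),
\end{equation}
where $\varepsilon \in \{0,1\}$, the polynomials $\gamma',\gamma'' \in C$ are homogeneous, and $\varepsilon + \deg\gamma' + \deg\gamma'' = d$.
\end{lemma}

\begin{proof}
Put $a=b=s$ and $c=u$ in (\ref{cyclic}) and (\ref{triple}), and apply both to $w$. This gives
\begin{align*}
\eta(uw) &= u(\eta w) + 2\xi\big((\xi u)w\big) - 2(\xi u)(\xi w),\\
\xi^2(uw) &= \eta(uw) + 2(\xi u)(\xi w) - u(\xi^2w) - (\xi^2u)w .
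\end{align*}
Let $W_d$ be the span of the elements (\ref{pushed}). The two formulas hold with $\gamma'u$ and $\gamma''w$ in place of $u$ and $w$, so $\xi W_d \subseteq W_{d+1}$. This inclusion, the first formula and the equality $\eta\xi = \xi\eta$ give $\eta W_d \subseteq W_{d+2}$. Since $uw \in W_0$, the lemma follows.
\end{proof}

For $k \ge 1$, let $P_k$ be the component of $G$ that has degree $1$ in each of $y_1,\dots,y_k$ and degree $0$ in the rest of $Y$. The degrees in $v_1,\dots,v_n,z$ are not restricted. The graded polynomial ring
\[
D = C^{\otimes k} = \Phi[\xi_1,\eta_1,\dots,\xi_k,\eta_k]
\]
acts on $P_k$ by substitution:
\[
(\gamma_1 \otimes \dots \otimes \gamma_k) * g(y_1,\dots,y_k) = g(\gamma_1y_1,\dots,\gamma_ky_k).
\]

\begin{lemma}\label{multilinear}
\begin{enumerate}[\rm (i)]
\item $P_k$ is a finitely generated $D$-module.
\item $C_dP_k \subseteq D_{\ge d-k+1} * P_k$ for all $d$.
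\item $I_N \cap P_k \subseteq D_{\ge N-k} * P_k$ for all $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $k$. Let $\omega_1,\dots,\omega_r$ generate the $C$-module $\mathcal U$.

The ideal $I_N$ is spanned by the products of $s^N$ and generators of $G$, with all bracketings. In such a product, the largest subproduct that contains the factor $s^N$ and no element of $Y$ belongs to $s^NB$. By Lemma \ref{operators}(ii), the multiplication by this subproduct lies in $C_{\ge N-1}\,\mathcal U$.

For $k=1$ we therefore have $P_1 = \mathcal Uy_1$ and $I_N \cap P_1 \subseteq C_{\ge N-1}P_1$. Also $\gamma * \omega y_1 = \omega\gamma y_1 = \gamma\omega y_1$ for $\gamma \in C$ and $\omega \in \mathcal U$. This gives all three assertions.

Let $k>1$. Then $P_k$ is spanned by the elements $\omega(uw)$, where $\omega \in \mathcal U$ and $u$, $w$ are multilinear in two complementary non-empty subsets of $\{y_1,\dots,y_k\}$. Let $k'$ and $k''$ be the sizes of these subsets. The inductive hypothesis applies to the two components of $G$ that contain $u$ and $w$.

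By Lemma \ref{product}, it is enough to take $\omega$ among the finitely many operators $\omega_i$ and $\omega_i\xi$. The ring $D$ acts on $\omega(uw)$ through the substitutions in $u$ and in $w$. Letting $u$ and $w$ run over finite generating sets, we obtain (i).

If $\gamma \in C_d$ then $\gamma\omega(uw) = \omega\gamma(uw)$ is a linear combination of elements $\omega\xi^\varepsilon((\gamma'u)(\gamma''w))$ with $\deg\gamma' + \deg\gamma'' \ge d-1$. Apply (ii) to $\gamma'u$ and to $\gamma''w$. Since
\[
(d-1) - (k'-1) - (k''-1) = d-k+1,
\]
we obtain (ii) for $P_k$.

Finally, $I_N \cap P_k$ is spanned by elements $\omega(uw)$ in which either $\omega \in C_{\ge N-1}\,\mathcal U$ or one of $u$, $w$ lies in $I_N$. In the first case (iii) follows from (ii), and in the second from the inductive hypothesis.
\end{proof}

\section{Proof of Proposition \ref{lifting}}\label{sec_lifting}

We keep the notation of Section \ref{sec_aux}.

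\begin{lemma}\label{AR}
Let $M$ be a multihomogeneous component of $G$ with respect to $Y$, of total degree $k \ge 1$. Then there is $N \ge 1$ such that
\[
I_N \cap 3M \subseteq 3(I_1 \cap M).
\]
\end{lemma}

\begin{proof}
Substituting suitable elements of $Y$, possibly with repetitions, for $y_1,\dots,y_k$, we get a surjective linear map $\iota : P_k \to M$. By the description of $I_N$ as a span of products, $\iota(I_N \cap P_k) = I_N \cap M$ for all $N$. Define $\theta_j \in D_j$ by
\[
\prod_{i=1}^k (1+\xi_it+\eta_it^2) = \sum_{j=0}^{2k} \theta_jt^j .
\]
Let $R = \Phi[\theta_1,\dots,\theta_{2k}]$ and let $\mathfrak p$ be the ideal of $R$ generated by $\theta_1,\dots,\theta_{2k}$.

The polynomial $t^2+\xi_it+\eta_i$ divides the monic polynomial $\sum_j \theta_jt^{2k-j} \in R[t]$. So its roots, and hence its coefficients, are integral over $R$. Thus $D$ is generated as an $R$-module by finitely many homogeneous elements, say of degree at most $d_0$. It follows that
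\begin{equation}\label{degrees}
D_{\ge d_0+2kl} \subseteq \mathfrak p^lD \qquad (l \ge 1).
\end{equation}
By Lemma \ref{multilinear}(i), $P_k$ is a finitely generated $R$-module.

Consider the homomorphism $\Theta : G \to G \otimes_\Phi \Phi[t]$ that fixes $B$ and sends every $y \in Y$ to $y + (\xi y)t + (\eta y)t^2$. For $g \in P_k$ we have
\[
\Theta(\iota g) = \sum_{j=0}^{2k} \iota(\theta_j * g)\,t^j .
\]
Hence the kernel of $\iota$ is an $R$-submodule of $P_k$, and $\iota$ makes $M$ a finitely generated module over the Noetherian ring $R$. For $j \ge 1$ we have $\theta_j * P_k \subseteq I_1$, so $\mathfrak pM \subseteq I_1 \cap M$.

By the Artin--Rees lemma \cite[Chapter 10]{AM69}, applied to the submodule $3M$ of $M$, there is $l \ge 1$ such that
\[
\mathfrak p^lM \cap 3M \subseteq \mathfrak p(3M) = 3\,\mathfrak pM \subseteq 3(I_1 \cap M).
\]
By Lemma \ref{multilinear}(iii) and (\ref{degrees}), $I_N \cap M \subseteq \mathfrak p^lM$ for $N = d_0+2kl+k$.
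\end{proof}

\begin{lemma}\label{step}
If $h \in F_{n+1}(Y) = G/I_1$ and $3h=0$ then $h = g+I_1$ for some $g \in G$ such that $3g=0$.
\end{lemma}

\begin{proof}
We may assume that $h$ is multihomogeneous with respect to $Y$. The component of degree $0$ of $F_{n+1}(Y)$ is spanned by $1,v_1,\dots,v_{n+1}$. These elements are linearly independent over $\Phi$, since they are so in the Jordan ring of the standard bilinear form on $\Phi^{n+1}$. This component is therefore torsion-free, and we may assume that $h$ has positive degree. Let $M$ be the corresponding component of $G$, and choose $N$ as in Lemma \ref{AR}.

The power series $(1+t)^{-1/2}$ has coefficients in $\Phi$. Let $p(t)$ be the sum of its terms of degree less than $N$, and put $z' = z\,p(s)$. Then
\[
z' \equiv z \pmod{I_1}, \qquad (z')^2 = (1+s)p(s)^2 \equiv 1 \pmod{I_N}.
\]
Also $\sigma_iz' = -z'$, so $v_iz'=0$ for all $i \le n$. Hence there is a homomorphism $\psi : F_{n+1}(Y) \to G/I_N$ that sends $v_{n+1}$ to $z'+I_N$ and each of the other generators to its own class. It preserves multidegrees in $Y$, and its composite with the projection $G/I_N \to G/I_1$ is the identity.

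Write $\psi(h) = g'+I_N$ with $g' \in M$. Then $g'+I_1 = h$ and $3g' \in I_N \cap 3M$. By the choice of $N$, we have $3g' = 3g''$ for some $g'' \in I_1$. Take $g = g'-g''$.
\end{proof}

We now prove Proposition \ref{lifting} by induction on $n$. For $n=0$ the map $\varphi$ is the identity. Suppose that the proposition holds for $n$, and let $h \in F_{n+1}(Y)$ satisfy $3h=0$. By Lemma \ref{step}, $h$ has a preimage $g \in G$ with $3g=0$.

In $F_n(Y \cup \{z\})$ the element
\[
\widetilde z = \prod_{i=1}^n \frac{1-\sigma_i}{2}\; z
\]
satisfies $v_i\widetilde z=0$ for all $i$, and the natural epimorphism $F_n(Y \cup \{z\}) \to G$ sends $\widetilde z$ to $z$. So $z \mapsto \widetilde z$ defines a homomorphism $G \to F_n(Y \cup \{z\})$ that splits this epimorphism. Hence $g$ has a preimage in $F_n(Y \cup \{z\})$ that is annihilated by $3$. By the inductive hypothesis for the countable set $Y \cup \{z\}$, this element has in turn a preimage in $\Jord_\Phi(X_n \cup \{z\} \cup Y)$ that is annihilated by $3$. Renaming $z$ as $x_{n+1}$ finishes the induction.

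\section{Proof of Proposition \ref{local}}\label{sec_local}

We return to the notation $q=2m$, $n=3q+1$ and write $J = J(m)$. Let
\[
\Gamma = K[\lambda_1,\lambda_2,\lambda_3]/(\lambda_1^2,\lambda_2^2,\lambda_3^2) = \Gamma_0 \oplus \Gamma_1 \oplus \Gamma_2 \oplus \Gamma_3
\]
be graded by degree. Then $\widehat J = \bigoplus_{d=0}^3 J_d \otimes \Gamma_d$ is a subalgebra of $J \otimes \Gamma$.

The next lemma is proved by taking leading terms in a filtered associative algebra. This is the method by which Shestakov \cite{Shestakov93} showed that Kantor doubles of Poisson superalgebras are homomorphic images of special ones; see also \cite{Skosyrskii94}.

\begin{lemma}\label{cover}
$\widehat J$ is a homomorphic image of a special Jordan algebra.
\end{lemma}

\begin{proof}
Identify the Clifford algebra of $V$, in which $v^2=(v,v)$, with the vector space $\Lambda$ by $e_{i_1} \cdots e_{i_r} \mapsto e_{i_1} \wedge \dots \wedge e_{i_r}$ $(i_1 < \dots < i_r)$. Within this proof, juxtaposition denotes the associative product. For $v \in V$, $\alpha \in \Lambda^i$ and $\beta \in \Lambda^k$ we have
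\begin{gather}
v\alpha = v \wedge \alpha + \partial_v\alpha, \qquad \alpha v = (-1)^i(v \wedge \alpha - \partial_v\alpha), \label{cl1}\\
\alpha\beta \equiv \alpha \wedge \beta \pmod{\Lambda^{\le i+k-2}}. \label{cl2}
\end{gather}
Let $T = T_0 \oplus \dots \oplus T_3$ be the quotient of $K\langle t_1,t_2,t_3\rangle$ by the span of the words of length at least $4$. Let $A = \Lambda \otimes T$ be the graded tensor product of the Clifford algebra and $T$, so that $t_iv = -vt_i$ in $A$ for all $v \in V$.

Define subspaces $H_d \subseteq T_d$ as follows: $H_0 = K$, $H_1 = T_1$, the space $H_2$ is spanned by all $t_i \circ t_k$, and $H_3$ is spanned by all commutators $[t_i \circ t_k,t_l]$. There are surjective linear maps $\chi : H_d \to \Gamma_d$ such that
\[
\chi(1)=1, \quad \chi(t_i) = \lambda_i, \quad \chi(t_i \circ t_k) = \lambda_i\lambda_k, \quad \chi\big(\tfrac12[t_i \circ t_k,t_l]\big) = \lambda_i\lambda_k\lambda_l .
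\]
Indeed, the spaces $H_d$ are multigraded, and $\chi$ is zero on every component with a repeated letter. So only the multilinear component of $H_3$ needs to be checked. It is spanned by three elements, any two of which are linearly independent. Up to a scalar, the only relation between them is
\[
[t_1 \circ t_2,t_3] + [t_2 \circ t_3,t_1] + [t_3 \circ t_1,t_2] = 0 ,
\]
and $\chi$ respects it because $K$ has characteristic $3$.

Consider the subspaces of $A$
\[
Q = (\Lambda^{\le 2q-1} \otimes T_2) \oplus (\Lambda^{\le 3q} \otimes T_3), \qquad S = Q \oplus \bigoplus_{d=0}^3 J_d \otimes H_d .
\]
We claim that $S$ is a subalgebra of $A^{(+)}$ and that the surjective linear map $S \to \widehat J$ which is $0$ on $Q$ and $\mathrm{id} \otimes \chi$ on each $J_d \otimes H_d$ is a homomorphism.

First let $v \in V$, $\alpha \in \Lambda^i$ and $w \in T_d$. By (\ref{cl1}),
\[
v \circ (\alpha \otimes w) =
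\begin{cases}
(v \wedge \alpha) \otimes w & \text{if $i+d$ is even,}\\
(\partial_v\alpha) \otimes w & \text{if $i+d$ is odd.}
\end{cases}
\]
Since $q$ is even, $i+d$ is even on $J_d' \otimes H_d$ and odd on $J_d'' \otimes H_d$. This agrees with the multiplication table of $J$. Also $i+d$ is odd on $\Lambda^{2q-1} \otimes T_2$ and on $\Lambda^{3q} \otimes T_3$, so $v \circ Q \subseteq Q$.

It remains to consider products of elements of $S$ whose degrees in $T$ are $1$ and $1$, or $2$ and $1$. By (\ref{cl2}), such a product lies in $Q$ unless both factors have the greatest possible degree in $\Lambda$. In particular, $Q \circ (J_1 \otimes H_1) \subseteq Q$. In the two remaining cases, let $\alpha,\beta \in \Lambda^q$, $\gamma \in \Lambda^{2q+1}$, $t,t' \in H_1$ and $w \in H_2$. Modulo $Q$ we have
\begin{align*}
(\alpha \otimes t) \circ (\beta \otimes t') &= \tfrac12(\alpha\beta \otimes tt' + \beta\alpha \otimes t't) \equiv (\alpha \wedge \beta) \otimes (t \circ t'),\\
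(\gamma \otimes w) \circ (\beta \otimes t) &= \tfrac12(\gamma\beta \otimes wt - \beta\gamma \otimes tw) \equiv (\gamma \wedge \beta) \otimes \tfrac12[w,t].
\end{align*}
Since $\chi(t \circ t') = \chi(t)\chi(t')$ and $\chi(\frac12[w,t]) = \chi(w)\chi(t)$, these products also agree with the table. This proves the claim.
\end{proof}

Put $r = n-1 = 6m$. Let $f(x_1,\dots,x_r)$ be a commutative non-associative polynomial over $K$ whose value in $K\langle X\rangle^{(+)}$ is zero. We shall show that $f$ vanishes on $J$. Both assertions of Proposition \ref{local} will follow, because the Jordan identity is such a polynomial in $2 \le r$ variables. Extending scalars, we may assume that $K$ is infinite. By Lemma \ref{cover}, $f$ vanishes on $\widehat J$.

Let $J_+ = J_1 \oplus J_2 \oplus J_3$. For a subspace $W$ of $J$ we write $W^{(r)}$ for the space of $r$-tuples of its elements. Fix $p \in J_0^{(r)}$. For $u \in J_+^{(r)}$ write
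\[
f(p+u) = \phi_0 + \phi_1(u) + \phi_2(u) + \phi_3(u),
\]
where $\phi_k$ is the sum of the terms of the expansion that have degree $k$ in the entries of $u$. By the grading of $J$, the terms of higher degree vanish and $\phi_3(u) \in J_3$.

\begin{lemma}\label{additive}
We have $f(p+u) = \phi_3(u)$, and the map $\phi_3 : J_+^{(r)} \to J_3$ is additive.
\end{lemma}

\begin{proof}
Since $J_0 \subset \widehat J$, we have $\phi_0=0$. For $1 \le k \le 3$, let $\widetilde\phi_k(u_1,\dots,u_k)$ be the full polarization of $\phi_k$, that is, the coefficient of $\mu_1 \cdots \mu_k$ in $f(p+\mu_1u_1+\dots+\mu_ku_k)$, where the $\mu_i$ are commuting scalars. This map is multilinear, and we claim that it is zero.

It suffices to take $u_i \in J_{d_i}^{(r)}$ with $d_i \ge 1$ and $d_1+\dots+d_k \le 3$. Choose for $\mu_i$ square-free monomials of degree $d_i$ in pairwise disjoint subsets of $\{\lambda_1,\lambda_2,\lambda_3\}$. Then $p+\sum_i u_i \otimes \mu_i$ is a tuple of elements of $\widehat J$, so $f$ vanishes on it. We have $\mu_i^2=0$, and the products of distinct $\mu_i$ are linearly independent in $\Gamma$. Hence $\widetilde\phi_k(u_1,\dots,u_k)=0$.

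Since $\widetilde\phi_k(u,\dots,u) = k!\,\phi_k(u)$, it follows that $\phi_1=\phi_2=0$. Moreover,
\[
\phi_3(u+u') - \phi_3(u) - \phi_3(u') = \tfrac12\widetilde\phi_3(u,u,u') + \tfrac12\widetilde\phi_3(u,u',u') = 0 . \qedhere
\]
\end{proof}

Now we use the bound on the number of variables. Suppose that the $V$-components of the $n-1$ entries of $p$ have non-zero Gram determinant. Let $W$ be their span, and write $V = W \oplus Kw$ with $w$ orthogonal to $W$. The decomposition
\[
\Lambda = \Lambda(W) \oplus \big(w \wedge \Lambda(W)\big),
\]
applied to each summand $J_d'$ and $J_d''$ $(d \ge 1)$, gives a decomposition $J_+ = E_1 \oplus E_2$.

The subspace $K \oplus W \oplus E_1$ is a subalgebra of $J$ that contains the entries of $p$. Its intersection with $J_3$ is zero because $\Lambda^n(W)=0$. Hence $\phi_3$ vanishes on $E_1^{(r)}$.

The subspace $E_2$ is stable under multiplication by $K \oplus W$, because $\partial_vw=0$ for $v \in W$. Also $E_2E_2=0$, because $w \wedge w=0$. So any product of elements of $K \oplus W$ and of $E_2$ with at least two factors from $E_2$ is zero. Hence $\phi_3$ vanishes on $E_2^{(r)}$.

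By Lemma \ref{additive}, $f(p+u)=0$ for all $u \in J_+^{(r)}$. Thus the polynomial map $f : J^{(r)} \to J$ vanishes on a non-empty Zariski open set. As $K$ is infinite, it vanishes everywhere, which proves Proposition \ref{local}.

\section{Proof of Theorem \ref{torsion}}

Let $n = 6m+1$ and let $g_m$ be as in (\ref{gm}). For $2 \le i \le n$ put $w_i = x_ix_1^2 - (x_ix_1)x_1$, and let
\[
\Delta_m = \det\,(w_iw_k)_{2 \le i,k \le n} \in \Jord_\Phi(X_n),
\]
where the terms of the determinant are bracketed in some fixed way. Define
\[
f_m = \Delta_m^4\,g_m .
\]
Then $3f_m=0$. Let $K$ be a field of characteristic $3$.

\begin{lemma}\label{independent}
The identity $f_m$ holds in $J(l)$ if and only if $l \ne m$.
\end{lemma}

\begin{proof}
If $l>m$ then $f_m$ is an s-identity in $6m+1 \le 6l$ variables, so it holds in $J(l)$ by Proposition \ref{local}.

The quotient $J(l)/J_+$ is the Jordan algebra $K \oplus V$ of a bilinear form, with $\dim V = 6l+1$. In this algebra all associators lie in $V$. Hence each value of $\Delta_m$ in it is the Gram determinant of $6m$ vectors of $V$. If $l<m$ then $\dim V < 6m$, so this determinant is zero. All values of $\Delta_m$ in $J(l)$ then lie in $J_+$, and their fourth powers vanish. So $f_m$ holds in $J(l)$.

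Finally, let $l=m$, and substitute $x_1 = e_1+\alpha_0$ and $x_i=e_i$ for $i \ge 2$. Modulo $J_+$, the value of $w_i$ is $e_i$, so the value of $\Delta_m^4$ lies in $1+J_+$. By (\ref{gm}) the value of $g_m$ is $\nu$, and $J_+\nu=0$. Hence $f_m$ takes the value $\nu \ne 0$.
\end{proof}

In particular, $f_m \ne 0$, so $f_m$ has additive order $3$. By Lemma \ref{independent} and Proposition \ref{local}, the Jordan algebra $J(m)$ satisfies every $f_l$ with $l \ne m$ and every s-identity in at most $6m$ variables, but it does not satisfy $f_m$. This proves Theorem \ref{torsion}.

\end{document}
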